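# On the Exact Solution of the Replica Problem in Supersymmetric SYK Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multi-ordered $n$-replica supersymmetric Sachdev-Ye-Kitaev (SYK) model at large $N$, for every $n$, every odd $q\ge3$ and every temperature, with all multi-replica random couplings kept. Starting from the finite-$N$ Hamiltonian, we prove that the free energy converges and is given by the unique positive solution of matrix Schwinger-Dyson equations. This solution is analytic in the temperature and preserves the replica symmetry, but it is not replica-diagonal once a multi-replica coupling is present. For the ordinary $\mathcal N=1$ model we then derive an exact sum rule. It proves that the solution becomes conformal with dimension $1/(2q)$ and that the zero-temperature entropy per fermion is $\frac12\log(2\cos\frac{\pi}{2q})$. The modular thermodynamics follows for every positive modular index. No saddle-point or conformal ansatz is assumed.

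## 1 Introduction

The SYK model [1,2] is a system of $N$ randomly interacting Majorana fermions that serves as a solvable model of nearly $\mathrm{AdS}_2$ gravity. In its $\mathcal N=1$ extension [3], the Hamiltonian is the square of a random supercharge. Fu, Gaiotto, Maldacena and Sachdev obtained its Schwinger-Dyson equations from a path integral, and they computed its zero-temperature entropy with a conformal ansatz.

Replica wormholes [4] have drawn attention to interacting copies of such models. Ge and Zhang [5], building on [6], introduced a multi-ordered model in which groups of replicas carry their own supercharges. To solve it, they sent all multi-replica random couplings to zero and treated the remaining saddle-point equations numerically. They computed the modular entropy at small $N$ and observed that it approaches a constant.

Rigorous results have so far concerned the non-supersymmetric model. Quenched and annealed free energies were shown to agree in [7], and their limit was found at high temperature in [8]. The strongest result is that of He [9], who derived the Schwinger-Dyson free energy at every temperature for even $q$ and proved uniqueness of the solution. These theorems treat Hamiltonians that are linear in the disorder, so they do not cover $H=Q^2$. They also do not determine the zero-temperature entropy.

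Our first goal is to solve the model of [5] without truncation. We take from [9] the strategy of combining Gaussian integration by parts with weakly coupled auxiliary fermions. The new difficulty is the bosonic superpartner, which is a composite operator of unbounded norm. We need to control its correlators and to prove uniqueness for a coupled fermion-boson system.

Our second goal is to prove the low-temperature predictions of [3]. To our knowledge, the zero-temperature entropy and the conformal limit have not previously been proved for an SYK model with fixed $q>2$.

Section 2 defines the model and states the results. Section 3 derives the Schwinger-Dyson equations, and Section 4 determines the phase structure. Section 5 treats the low-energy limit, Section 6 the modular thermodynamics, and Section 7 concludes. Two technical steps are proved in the appendices.

## 2 Supersymmetric SYK with $n$ replicas

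In this section, we set up the model and state what will be proved.

### 2.1 The multi-ordered model

Fix $n\ge1$ and an odd $q\ge3$, put $p=q-1$, and let $N$ be even. We normalize the fermions by $\{\psi_a^i,\psi_c^j\}=2\delta_{ac}\delta^{ij}$, where $a,c\le n$ label replicas and $i,j\le N$ label sites.

For each nonempty $S\subset\{1,\dots,n\}$, let $v_S\in\mathbb R^n$ be the unit vector proportional to the indicator of $S$, and let $\psi_S^i=\sum_a v_{Sa}\psi_a^i$. For $I=\{i_1<\dots<i_r\}$, the monomial $\Psi^S_I=\mathrm i^{r(r-1)/2}\psi_S^{i_1}\cdots\psi_S^{i_r}$ is Hermitian and squares to one. We define

$$
Q_S=\sum_{|I|=q}C^S_I\Psi_I^S,\qquad H=\sum_SQ_S^2,\qquad b_S^i=\tfrac12\{Q_S,\psi_S^i\}. \tag{2.1}
$$

The $C_I^S$ are independent centered Gaussians of variance $J_S/\binom{N-1}{p}$, with arbitrary fixed $J_S\ge0$.

This is the single-sided Hamiltonian of [5], with one independent supercharge for each set of replicas. The truncation made there is $J_S=0$ for $|S|\ge2$. For $n=1$ it is the model of [3], whose coupling is $2^qJ$ at large $N$. We write $Z(\beta)=\operatorname{Tr}e^{-\beta H}$.

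### 2.2 The large $N$ solution

Euclidean time $t\in[0,1]$ is measured in units of $\beta$. Frequencies $\omega$ are odd multiples of $\pi$, and frequencies $\nu$ are even multiples. We write

$$
\hat F(z)=\int_0^1e^{\mathrm izt}F\,dt,\qquad \tilde F(\omega)=\int_0^1F\sin\omega t\,dt .
$$

Let $\mathcal C$ be the set of continuous, nonnegative, convex functions with $F(1-t)=F(t)$. It is closed under products. For $F\in\mathcal C$ and $\omega,\nu>0$, integration by parts gives

$$
\frac\omega2\tilde F(\omega)=F(\tfrac12)+\int_0^{1/2}|F'|(1-\cos\omega t)\,dt\ge0,\qquad
\hat F(\nu)=\frac2\nu\int_0^{1/2}|F'|\sin\nu t\,dt\ge0. \tag{2.2}
$$

The second inequality holds because $|F'|$ is nonincreasing on $(0,\frac12)$.

The Schwinger-Dyson equations for $g_S,D_S\in\mathcal C$ are

$$
\begin{gathered}
\Pi_S=2\beta J_S\,g_S^p,\qquad \sigma_S=4p\beta J_S\,D_Sg_S^{p-1},\qquad \varSigma=\sum_S\sigma_S\,v_Sv_S^\top,\\
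d_S(\nu)\equiv1-\hat D_S(\nu)=\frac1{1+\hat\Pi_S(\nu)},\qquad A(\omega)=\Big(1+\frac{\tilde\varSigma(\omega)}\omega\Big)^{-1},\\
G(t)=4\sum_{\omega>0}A(\omega)\frac{\sin\omega t}{\omega},\qquad g_S=v_S^\top G\,v_S .
\end{gathered}\tag{2.3}
$$

Here $G$ is the $n\times n$ fermion propagator, and $D_S$ is the regular part of the boson propagator. The inverses exist by (2.2). In the time domain, the equations read

$$
G'=\varSigma*G,\qquad G(0)+G(1)=2,\qquad D_S=\Pi_S-\Pi_S*D_S, \tag{2.4}
$$

where the first convolution is antiperiodic and the second is periodic. With $\phi(x)=x-1-\log x\ge0$, we define

$$
\begin{aligned}
e(\beta)&=\sum_SJ_S\Big(\frac1q-\int_0^1D_Sg_S^p\,dt\Big),\\
f(\beta)&=\frac n2\log2+\sum_{\omega>0}\operatorname{tr}\phi(A(\omega))-\frac12\sum_{S,\nu}\phi(d_S(\nu))-\beta e(\beta).
\end{aligned}\tag{2.5}
$$

We prove four statements.

- **(I) Uniqueness.** For every $\beta\ge0$, the system (2.3) has exactly one solution in $\mathcal C$. It is real analytic in $\beta$, and $f'=-e$.

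- **(II) Free energy.** Almost surely, $N^{-1}\log Z(\beta)\to f(\beta)$. Moreover, for all fixed $\beta_j\ge0$ and all real $m_j$,
$$
\frac1N\log\mathbb E\prod_{j=1}^kZ(\beta_j)^{m_j}\longrightarrow\sum_{j=1}^km_jf(\beta_j). \tag{2.6}
$$

- **(III) Replica structure.** If $J_S$ depends only on $|S|$, then $G$ is invariant under all permutations of the replicas. For $\beta>0$, it is then diagonal only when $J_S=0$ for all $|S|\ge2$.

- **(IV) Low temperature.** For $n=1$ and $J>0$, as $\beta\to\infty$,
$$
\beta e(\beta)\to0,\qquad f(\beta)\to S_0\equiv\frac12\log\Big(2\cos\frac\pi{2q}\Big),\qquad \frac{G(t)}{G(\frac12)}\to(\sin\pi t)^{-1/q}\quad(0<t<1). \tag{2.7}
$$

## 3 Deriving the Schwinger-Dyson equations

In this section, we obtain (2.4) from the operators (2.1). We absorb $\beta>0$ into the $J_S$. The letter $C$ denotes constants independent of $N$, and $\operatorname{av}$ denotes a uniform average over the indicated indices.

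### 3.1 Bilocal maps

Fix $S$ and drop this label. Let $\chi^i$ be any Majorana fermions that anticommute with all the $\psi^j$. Substituting $\psi^i\cos\vartheta+\chi^i\sin\vartheta$ for $\psi^i$ turns $Q$ into a trigonometric polynomial of degree $q$, whose norm is $\|Q\|$ for every $\vartheta$. Its derivative at zero is $\sum_i\chi^ib^i$. Bernstein's inequality for trigonometric polynomials gives

$$
\Big\|\sum_i\chi^ib^i\Big\|\le q\|Q\|. \tag{3.1}
$$

On the doubled Hilbert space we may take $\chi^i=(-1)^F\otimes(\psi^i)^\top$. Hence $\|\sum_ib^i\otimes(\psi^i)^\top\|\le q\|Q\|$. Squaring this operator and taking the normalized trace over the second factor, we find

$$
\|\operatorname{av}_i(b^i)^2\|\le\lambda^2,\qquad \lambda=q\|Q\|/\sqrt N .
$$

We now introduce the maps

$$
K(X)=\operatorname{av}_i\psi^iX\psi^i,\quad K_b(X)=\operatorname{av}_ib^iXb^i,\quad R(X)=\operatorname{av}_ib^iX\psi^i,\quad R'(X)=\operatorname{av}_i\psi^iXb^i .
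$$

For Hermitian $x_i,y_i$, the map $X\mapsto\operatorname{av}_ix_iXy_i$ is bounded by $\|\operatorname{av}x_i^2\|^{1/2}\|\operatorname{av}y_i^2\|^{1/2}$ in every Schatten norm $\|\cdot\|_{1/u}$, $0\le u\le1$. This follows from Cauchy-Schwarz for $u=0$, duality for $u=1$, and interpolation in between.

For $u=\frac12$, the map $R$ is the operator $N^{-1}\sum_ib^i\otimes(\psi^i)^\top$, so its norm is at most $\lambda N^{-1/2}$. Interpolating again, with $\bar u=\min(u,1-u)$, we obtain

$$
\|K\|\le1,\qquad\|K_b\|\le\lambda^2,\qquad\|R\|,\|R'\|\le\lambda N^{-\bar u}\qquad\text{in }\|\cdot\|_{1/u}. \tag{3.2}
$$

The last bound will remove the mixed fermion-boson correlators.

Let $\delta X$ be the graded commutator of $Q$ with $X$. Averaging over sets $T$ of size $r\le q$, define

$$
\mathcal K_r(X)=\operatorname{av}_T\Psi_TX\Psi_T,\quad \mathcal A_r(X)=\operatorname{av}_T(\delta\Psi_T)X\Psi_T,\quad \mathcal B_r(X)=\operatorname{av}_T(\delta\Psi_T)X(\delta\Psi_T)^\dagger .
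$$

In the same norms,

$$
\mathcal K_r=K^r+O(N^{-1}),\qquad \mathcal A_r=O(\lambda N^{-\bar u}),\qquad \mathcal B_r=4\sum_{j=1}^rK^{j-1}K_bK^{r-j}+O(\lambda^2N^{-2\bar u}). \tag{3.3}
$$

To see this, first average over all $N^r$ products $\psi^{i_1}\cdots\psi^{i_r}$, with the adjoint product on the right. The Leibniz rule and $\delta\psi^i=2b^i$ express these averages exactly as compositions of $K,K_b,R,R'$, and (3.2) gives the stated estimates. A fraction $O(N^{-1})$ of the products has repeated indices. These products reduce to uniformly distributed monomials of lower degree, so induction on $r$ gives (3.3).

### 3.2 Auxiliary fermions and factorization

By Appendix A, for a suitable $C_0$ the event $\Omega=\{\max_S\|Q_S\|\le C_0\sqrt N\}$ fails with probability at most $Ce^{-N^{3/2}/C}$. On $\Omega$, the number $\lambda$ is bounded.

Following the idea of [9], we add complex fermions $\eta^i_{c\ell}$ with $c\le n$ and $0\le\ell<L$:

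$$
\mathsf H=H+H_{\rm aux},\qquad H_{\rm aux}=\sum_{i,c,\ell}\Big[\ell\,\eta^{i\dagger}_{c\ell}\eta^i_{c\ell}+\sum_a\big(h^\ell_{ca}\eta_{c\ell}^{i\dagger}\psi_a^i+\text{h.c.}\big)\Big]. \tag{3.4}
$$

We take $L=\lfloor\sqrt{\log N}\rfloor$, and deterministic matrices $h^\ell$ of order $\epsilon=1/\log N$. The coupling term then has norm $O(NL\epsilon)=o(N)$.

Define $\tau(X)=\mathbb E[1_\Omega\operatorname{Tr}X]$ and $\rho=e^{-\mathsf H}/\tau(e^{-\mathsf H})$. From now on, $\|\cdot\|_{1/u}$ refers to the trace $\tau$, so that $\|\rho^u\|_{1/u}=1$. We use Hölder's inequality, together with the following consequence of the three-lines theorem:

$$
\|X\rho^u\|_{1/u}\le\|X\|^{1-2u}\,\|X\rho^{1/2}\|_2^{2u},\qquad 0\le u\le\tfrac12. \tag{3.5}
$$

With $K_{ac}(X)=\operatorname{av}_i\psi_a^iX\psi_c^i$, the finite-$N$ Green's functions are

$$
G_{ac}(t)=\tau\big(\rho^{1-t}K_{ac}(\rho^t)\big),\qquad D(t)=2\tau\big(\rho^{1-t}K_b(\rho^t)\big),\qquad g=v^\top Gv .
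$$

They are bounded uniformly in $N$. They satisfy $G(0)+G(1)=2$ and $\overline{G_{ac}(1-t)}=G_{ac}(t)$.

In Appendix B we show that the $h^\ell$ can be chosen so that

$$
\big\|K_{ac}(\rho^u)-G_{ac}(u)\rho^u\big\|_{1/u}\to0\qquad\text{for every }0<u<1. \tag{3.6}
$$

We combine this with (3.3) and use $\tau(XK(Y))=\tau(K(X)Y)$. The result is

$$
\mathcal K_r(\rho^u)=g(u)^r\rho^u+o(1),\qquad\mathcal A_r(\rho^u)=o(1),\qquad\tau\big(\rho^{1-u}\mathcal B_r(\rho^u)\big)=2rD(u)g(u)^{r-1}+o(1). \tag{3.7}
$$

The first two errors are measured in $\|\cdot\|_{1/u}$. All three errors are bounded uniformly in $u$, so their integrals over $u$ also tend to zero.

### 3.3 Equations of motion

We may integrate by parts in the couplings as though $1_\Omega$ were absent. Indeed, $H\ge0$ everywhere and $H\le CN$ on $\Omega$, so the complement of $\Omega$ contributes $O(e^{CN-N^{3/2}/C})$. We omit such terms below.

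Write $b^i=\sum_{T\not\ni i}c_{T,i}\Psi_T$, where $|T|=p$ and $c_{T,i}=\pm C_{T\cup\{i\}}$ is the coefficient of $\Psi_T\psi^i$ in $Q$. Duhamel's formula gives

$$
\frac{\partial\rho^t}{\partial c_{T,i}}=-\int_0^t\rho^uM_{T,i}\,\rho^{t-u}du,\qquad M_{T,i}=\{Q,\Psi_T\psi^i\}=(\delta\Psi_T)\psi^i+2\Psi_Tb^i .
$$

We integrate by parts in the coupling carried by the first boson, and obtain

$$
\begin{aligned}
\tfrac12D(t)&=J\,\tau\big(\rho^{1-t}\mathcal K_p(\rho^t)\big)-J\big[\mathcal I(t)+\overline{\mathcal I(1-t)}\big],\\
\operatorname{av}_i\tau\big(\rho^{1-t}[Q,b^i]\rho^t\psi^i_c\big)&=-J\big[\mathcal I_c(t)-\overline{\mathcal I_c(1-t)}\big],
\end{aligned}\tag{3.8}
$$

where

$$
\begin{aligned}
\mathcal I(t)&=\int_0^t\operatorname{av}_{i\notin T}\tau\big(\rho^{1-t}\Psi_T\rho^uM_{T,i}\rho^{t-u}b^i\big)du,\\
\mathcal I_c(t)&=\int_0^t\operatorname{av}_{i\notin T}\tau\big(\rho^{1-t}(\delta\Psi_T)\rho^uM_{T,i}\rho^{t-u}\psi_c^i\big)du .
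\end{aligned}
$$

The second line of (3.8) has no contact term, because $[\Psi_T\psi^i,\Psi_T]=0$. Its relative sign arises because $\delta\Psi_T$ is anti-Hermitian.

Next we drop the restriction $i\notin T$. The pairs with $i\in T$ form a fraction $p/N$ of all pairs. Each term contains exactly two factors of the form $\delta\Psi_T$ or $b^i$, each of norm $O(\sqrt N)$, so the error is bounded. By permutation symmetry of the sites,

$$
\|b^i\rho^{1/2}\|_2^2=\tau(K_b(\rho))\le C,\qquad \|(\delta\Psi_T)\rho^{1/2}\|_2^2=\tau(\mathcal B_p(\rho))\le C .
$$

Thus (3.5) gains a power of $N$ for one of the two factors, and the error tends to zero for each $0<u<t$.

By (3.7), the two unrestricted integrands are

$$
\tau\Big(\rho^{1-t}\big[2\mathcal K_p(\rho^u)K_b(\rho^{t-u})-\mathcal A_p(\rho^u)^\dagger R'(\rho^{t-u})\big]\Big)=g(u)^pD(t-u)+o(1)
$$

and

$$
\begin{aligned}
&\tau\Big(\rho^{1-t}\Big[-\mathcal B_p(\rho^u)\sum_av_aK_{ac}(\rho^{t-u})+2\mathcal A_p(\rho^u)\operatorname{av}_ib^i\rho^{t-u}\psi_c^i\Big]\Big)\\
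&\qquad=-2pD(u)g(u)^{p-1}\big(v^\top G(t-u)\big)_c+o(1).
\end{aligned}
$$

The Heisenberg equation is $[\mathsf H,\psi_a^i]=\sum_S2v_{Sa}[Q_S,b_S^i]+O(L\epsilon)$. Therefore (3.8) gives both equations in (2.4), with errors that are bounded and tend to zero for each $0<t<1$. The same integration by parts gives the energy,

$$
\frac1N\tau(\rho Q^2)=\frac Jq\Big[1-\frac12\int_0^1\tau\big(\rho^{1-u}\mathcal B_q(\rho^u)\big)du\Big]=J\Big(\frac1q-\int_0^1Dg^p\,du\Big)+o(1). \tag{3.9}
$$

It remains to pass to a limit. The functions $G$ are uniformly Lipschitz. The spectral theorem writes each $g_S$ and $D_S$ in the Lehmann form

$$
\int_{[0,\infty)}\frac{\cosh\xi(t-\frac12)}{\cosh(\xi/2)}\,\mu(d\xi), \tag{3.10}
$$

with $\mu\ge0$ of bounded mass. Every subsequence thus has a further subsequence along which $G$ converges uniformly and the measures converge vaguely. On $(0,1)$ the limits again have the form (3.10), so they extend to elements of $\mathcal C$. They solve (2.4) by dominated convergence, and hence (2.3) by Fourier transformation. In particular, a solution exists.

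## 4 Thermal phase structure of the replicated model

In this section, we restore $\beta$ and prove (I), (II) and (III).

### 4.1 Uniqueness and analyticity

Take two solutions, and let $\Delta$ denote their difference. Parseval's identity gives

$$
\begin{aligned}
\sum_S\int\Delta g_S\,\Delta\sigma_S&=-4\sum_{\omega>0}\omega^{-2}\operatorname{tr}\big(A_1\Delta\tilde\varSigma\,A_2\Delta\tilde\varSigma\big)\le0,\\
\int\Delta D_S\,\Delta\Pi_S&=\sum_\nu d_{S,1}d_{S,2}\,(\Delta\hat\Pi_S)^2\ge0.
\end{aligned}\tag{4.1}
$$

For each $S$, the function $P(g)=2\beta Jg^p$ is convex and $\sigma=2DP'(g)$. At every time, therefore,

$$
\Delta g\,\Delta\sigma-2\Delta D\,\Delta\Pi=2D_1\big[P(g_2)-P(g_1)-P'(g_1)(g_2-g_1)\big]+(1\leftrightarrow2)\ge0. \tag{4.2}
$$

Hence the first line of (4.1) vanishes. Since $A_1$ and $A_2$ are positive definite, $\Delta\tilde\varSigma=0$, and the two solutions coincide.

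Every solution has $G(0)=1$, $0\le g_S\le1$ and $0\le D_S\le2\beta J_S$, and (2.4) then bounds $G'$. Compactness and uniqueness show that $g_S$ is continuous in $\beta$ in the supremum norm.

Now regard (2.3) as a fixed-point equation for $g=(g_S)$ in the space of continuous symmetric functions, through the steps $g\to\Pi\to D\to\varSigma\to G\to g$. This map is analytic in $(\beta,g)$ near a solution. The series for $G-1$ has terms of order $\omega^{-2}$, so the derivative of the map is compact.

If $\dot g$ is a fixed vector of this derivative, then (4.1) holds for the first variations. Equation (4.2) is replaced by

$$
\dot g\dot\sigma-2\dot D\dot\Pi=2DP''(g)\dot g^2\ge0 .
$$

Hence $\dot g=0$. The Fredholm alternative and the analytic implicit function theorem show that the solution is analytic in $\beta$.

The sequences $A-1$ and $d_S-1$ are then differentiable in $\ell^2$, so we may differentiate (2.5) term by term. With dots now denoting $\beta$-derivatives, the two frequency sums contribute

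$$
-\frac14\sum_S\int\sigma_S\dot g_S-\frac12\sum_S\int\Pi_S\dot D_S=\beta\dot e .
$$

This leaves $f'=-e$ and proves (I).

### 4.2 The free energy

The functions $f_N=N^{-1}\log\mathbb EZ$ are convex and uniformly Lipschitz on $[0,\infty)$, and $f_N(0)=\frac n2\log2$.

Fix $\beta_0>0$, and take the $H_{\rm aux}$ chosen for $\beta_0$. Up to a constant independent of $\beta$, the convex function $N^{-1}\log\tau(e^{-\beta H-H_{\rm aux}})$ equals $f_N(\beta)+o(1)$. Its derivative at $\beta_0$ tends to $-e(\beta_0)$, by (3.9) and uniqueness.

Every limit point of $f_N$ therefore has $-e(\beta_0)$ as a subgradient at every $\beta_0>0$, and so it equals $f$. The concentration estimate (A.3), with Hölder's and Jensen's inequalities, gives (2.6). With the Borel-Cantelli lemma, it also gives almost sure convergence. This proves (II).

### 4.3 Off-diagonal correlations

Suppose that $J_S=J_{|S|}$. A permutation of the replicas maps solutions to solutions, so it fixes the unique solution. Each matrix then has one eigenvalue along $(1,\dots,1)$ and another on the orthogonal complement. With $k=|S|$, the system reduces to

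$$
g_k=\frac knG_\parallel+\Big(1-\frac kn\Big)G_\perp,\qquad \varSigma_\parallel=\sum_k\binom{n-1}{k-1}\sigma_k,\qquad \varSigma_\perp=\sum_k\binom{n-2}{k-1}\frac{\sigma_k}k .
$$

Two fermion propagators thus suffice for every $n\ge2$. The off-diagonal component is

$$
\tilde G_{12}(\omega)=-\frac{2}{(\omega+\tilde\varSigma_\parallel)(\omega+\tilde\varSigma_\perp)}\sum_{k\ge2}\binom{n-2}{k-2}\frac{\tilde\sigma_k(\omega)}k. \tag{4.3}
$$

If $\beta J_k>0$, then $\sigma_k$ is a nonzero element of $\mathcal C$, and $\tilde\sigma_k(\omega)>0$ for $\omega>0$ by (2.2). This proves (III).

Refs. [5,6] also couple a left and a right system through the operators $\sum_i\psi^i_{L,a}b^i_{R,S}$ and their mirror images. By (3.1), these operators have norm $O(\sqrt N)$. Adding any fixed Hermitian combination of them to $H_L+H_R$ leaves the limit $2f(\beta)$ unchanged. Read as such an operator, the coupling cannot produce a large $N$ transition. The transitions reported there arise in an effective action that gives the fermion-boson correlators ordinary numerical values, which is a different prescription.

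## 5 Low-energy limit and emergent conformal symmetry

In this section, we take $n=1$ and $J>0$, and prove (IV). Constants now depend only on $q$.

### 5.1 The free energy as a positive sum

Put $\theta=\pi/q$, and define for both signs of $\omega$

$$
x(\omega)=\Big(1-\frac\theta\omega\Big)\frac{A(\omega)}{d(\omega-\pi)},\qquad y(\omega)=1-x(\omega).
$$

The shift $\theta$ is suggested by the $\mathbb Z_q$-refined Witten index of the $\mathcal N=2$ model [3]. We claim that at every temperature

$$
f(\beta)=S_0+\frac12\sum_\omega\phi(x(\omega)). \tag{5.1}
$$

Since $\sum_\nu\hat\Pi(\nu)=\Pi(0)=2\beta J$, the definition (2.5) can be written as

$$
f=\tfrac12\log2+\sum_{\omega>0}\phi(A)+\tfrac12\sum_\nu\log d+\beta J(1-1/q).
$$

The Fourier transform of $G'+\mathrm i\theta G$ is $2(1-\theta/\omega)A-2$. Parseval's identity therefore gives

$$
\sum_\omega\Big(1-\frac\theta\omega\Big)A(\omega)\hat\Pi(\omega-\pi)=2\beta J+\beta J\int_0^1e^{\mathrm i\pi t}(G'+\mathrm i\theta G)G^p\,dt=2\beta J\Big(1-\frac1q\Big),
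$$

because the integrand is the derivative of $e^{\mathrm i\pi t}G^q/q$. Now insert $1/d=1+\hat\Pi$ into $\phi(x)=x-1-\log x$, and use $\prod_{\omega>0}(1-\theta^2/\omega^2)=\cos(\theta/2)$. This yields (5.1).

Because $H\ge0$, the function $f$ is convex and nonincreasing. By (5.1), it is bounded below. Hence

$$
0\le\beta e(\beta)\le2\big[f(\beta/2)-f(\beta)\big]\to0,\qquad C^{-1}\le x(\omega)\le C. \tag{5.2}
$$

### 5.2 An exact sum rule

We next bound $y$ in terms of $\beta e$. Introduce

$$
U=U_1+\mathrm iU_2=-\tfrac12(G'+\mathrm i\theta G)-e^{-\mathrm i\pi t}D,\qquad w=4p\beta JG^{p-1}.
$$

The real part $U_1$ is odd about $t=\frac12$, and the imaginary part $U_2$ is even. We have $wU=-\Pi'-\mathrm ip\theta\Pi-e^{-\mathrm i\pi t}\sigma$ and $p\theta=\pi-\theta$. Equations (2.3) then give

$$
\hat U(\omega)=d(\omega-\pi)\,y(\omega),\qquad \widehat{wU}(\omega+\pi)=-\mathrm i\Big[\frac{\omega\,y(-\omega)}{A(\omega)}+\theta\Big]. \tag{5.3}
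$$

For $k\ge0$, write $\omega_k=(2k+1)\pi$, $A_k=A(\omega_k)$, $d_k=d(2\pi k)$, $x_k^\pm=x(\pm\omega_k)$ and $y_k^\pm=y(\pm\omega_k)$.

From (2.4), $G'(0)=-2p\int D\Pi$ and $D(0)=2\beta J-\int D\Pi$. Since $U$ has bounded variation, its Fourier coefficients have the symmetric sum

$$
\sum_\omega\hat U(\omega)=U_1(0)=-2q\beta e .
$$

We apply Parseval's identity to $e^{\mathrm i\pi t}wU$ and $U$, and take the imaginary part:

$$
I\equiv\int_0^1w|U|^2\sin\pi t\,dt=\pi\sum_k\frac{(2k+1)(d_{k+1}-d_k)}{A_k}\,y_k^+y_k^-+2\pi\beta e. \tag{5.4}
$$

For a second relation, let $V(t)=2\int_0^tU_1$ and $W=w\operatorname{Re}(e^{\mathrm i\pi t}U)$. Both are even about $\frac12$, and $V$ vanishes at the endpoints. By (5.3),

$$
\tilde V(\omega_k)=\frac{d_ky_k^++d_{k+1}y_k^-}{\omega_k},\qquad \tilde W(\omega_k)=-\frac{\omega_k(y_k^++y_k^-)}{2A_k}.
$$

Since $w'\cos\pi t\le0$, integrating by parts and completing the square gives

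$$
\begin{aligned}
\int VW&=-\frac14\int(w\cos\pi t)'V^2-\int wVU_2\sin\pi t\\
&\ge\int w\Big(\frac\pi4V^2-VU_2\Big)\sin\pi t\ \ge\ -\frac I\pi .
\end{aligned}
$$

We insert $\int VW=2\sum_k\tilde V\tilde W$ and (5.4), and obtain

$$
\sum_k\frac1{A_k}\Big[d_k(y_k^+)^2+d_{k+1}(y_k^-)^2+2\big((k+1)d_k-kd_{k+1}\big)y_k^+y_k^-\Big]\le2\beta e. \tag{5.5}
$$

With $r_k=\sqrt{d_{k+1}/d_k}$, the square bracket equals

$$
\frac{d_k}{2r_k}\Big[(r_k+1)(k+1-kr_k)(y_k^++r_ky_k^-)^2+(r_k-1)(k+1+kr_k)(y_k^+-r_ky_k^-)^2\Big]. \tag{5.6}
$$

### 5.3 Positivity of the sum rule

We now show that both coefficients in (5.6) are nonnegative, and that the first is bounded away from zero.

By (3.10), $A(\omega)$, $d(\nu)-d(0)$ and $d(\nu)$ are, at positive frequencies, restrictions of functions of the form

$$
F(z)=\int\frac{z^2}{z^2+\xi^2}\,m(d\xi),\qquad m\ge0 .
$$

In particular, $r_k\ge1$. Put $s=z^2/(z^2+\xi^2)$, and let $\langle\cdot\rangle_z$ be the average with probability weight $s\,m(d\xi)/F(z)$. Then

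$$
\frac{F(\kappa z)}{F(z)}=\Big\langle\frac{\kappa^2}{1+(\kappa^2-1)s}\Big\rangle_z. \tag{5.7}
$$

We write $\asymp$ for equality up to constant factors. For nonincreasing $\varphi\ge0$ on $(0,\frac12)$,

$$
\int\varphi\,(1-\cos zt)\,dt\asymp\int\varphi\,\min(1,z^2t^2)\,dt,
$$

as one checks on indicators of intervals $(0,T)$. By (3.10), $G$ and $\Pi$ are power series in $(\frac12-t)^2$ with nonnegative coefficients, so this applies to $|G'|$ and $\Pi''$. Using (2.2) and $\hat\Pi(\nu)=2\nu^{-2}\int_0^{1/2}\Pi''(1-\cos\nu t)\,dt$, we find

$$
A(\omega)\asymp\omega^2\int_0^{1/\omega}tG\,dt,\qquad\hat\Pi(\nu)\asymp\int_0^{1/\nu}t|\Pi'|\,dt .
$$

By (5.2), $d(\nu)\asymp A(\nu+\pi)$. Hence, for $\nu\ge2\pi$,

$$
\frac{\nu^2}{d(\nu)^2}\asymp\frac{1+\int_0^{1/\nu}t|\Pi'|\,dt}{\int_0^{1/\nu}tG\,dt}.
$$

The right side increases with $\nu$, because $|\Pi'|/G=2p\beta JG^{p-2}|G'|$ is nonincreasing on $(0,\frac12)$. Thus $d(\kappa\nu)\le C\kappa\,d(\nu)$ for every integer $\kappa\ge1$.

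By Jensen's inequality, (5.7) is at least $\kappa^2/(1+\kappa^2\langle s\rangle)$. Choosing an integer $\kappa\ge2C$ shows that $\langle s\rangle_\nu\ge c$ for $F=d$, where $c>0$ depends only on $q$. Now take $\kappa=(k+1)/k$ in (5.7), for $k\ge1$. This gives $r_k^2\le\kappa^2(1-c/(2k))$, and hence

$$
k+1-kr_k\ge c/4 .
$$

This bound is trivial for $k=0$. Since $d_k\asymp A_k$, equations (5.5) and (5.6) imply

$$
\sum_k\Big[(y_k^++r_ky_k^-)^2+\Big(1-\frac1{r_k}\Big)(y_k^+-r_ky_k^-)^2\Big]\le C\beta e(\beta)\to0. \tag{5.8}
$$

### 5.4 The zero-temperature limit

The definition of $x$ gives

$$
\frac{x_k^+}{x_k^-}=r_k^2\,\frac{\omega_k-\theta}{\omega_k+\theta}. \tag{5.9}
$$

Take a sequence $\beta\to\infty$ along which all $x_k^\pm$, and hence all $r_k$, converge. By (5.8) and (5.9), each mode $k$ has one of two limits:

- the *conformal* limit, $x_k^\pm=1$;
- the *free* limit, $r_k=1$ and $x_k^\pm=1\mp\theta/\omega_k$, which are the values at $\beta=0$.

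Suppose that some mode is free. If it is the mode $k=0$, then $d_2-d_0\le4(d_1-d_0)$ shows that the mode $k=1$ is free too. So we may assume that a mode $k\ge1$ is free.

If (5.7) tends to one for some $\kappa>1$, then $s\to1$ in probability, and so (5.7) tends to one for every $\kappa>0$. Applied to $d$, this shows that all modes $k\ge1$ are free, and therefore $A_k/d_1\to1$ for $k\ge1$. Applied next to $A$, it gives $A_0/d_1\to1$. Thus $x_0^-\to1+\theta/\pi$, and the mode $k=0$ is free as well.

Fatou's lemma in (5.1) would now give $\lim f\ge f(0)$. This is impossible, since $f$ is nonincreasing and $f'(0)=-J/q<0$. We conclude that $x_k^\pm\to1$ for every $k$.

Finally, $1\le r_k\le1+1/k$ and (5.9) give $|y_k^+-y_k^-|\le C/k$. Together with (5.8), this controls the tail:

$$
\sum_{k\ge k_0}\big[\phi(x_k^+)+\phi(x_k^-)\big]\le C\beta e+C/k_0 .
$$

Hence the whole sum in (5.1) tends to zero, and $f\to S_0$.

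The limit $x_{k+1}^+/x_k^-\to1$ says that

$$
\frac{\tilde G(\omega_{k+1})}{\tilde G(\omega_k)}\to\frac{\omega_k+\theta}{\omega_{k+1}-\theta}.
$$

The sine coefficients of $G_c=(\sin\pi t)^{-1/q}$ obey exactly this recursion. To check it, integrate $G_c'\sin\pi t+\theta G_c\cos\pi t=0$ against $\sin2\pi(k+1)t$.

The functions $\sin\omega_kt/\sin\pi t$ span the polynomials in $\cos2\pi t$. The symmetric probability measures $G\sin\pi t\,dt/\tilde G(\pi)$ therefore converge weakly to the one built from $G_c$. Since $G$ is convex, $G/\tilde G(\pi)$ converges locally uniformly on $(0,1)$. This proves (IV). It also shows that the second, non-supersymmetric scaling solution noted in [3] is not the low-temperature limit.

## 6 Modular thermodynamics

In this section, we evaluate the modular quantities of the Gibbs state $\varrho=e^{-\beta H}/Z(\beta)$, for $\beta>0$. We call the modular index $m>0$, to distinguish it from the number $n$ of copies, and put $\varrho_m=\varrho^m/\operatorname{Tr}\varrho^m$.

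When convex functions converge to a differentiable limit, their derivatives converge too. By (I) and (II), the modular entropy [10] and the relative entropy therefore satisfy, almost surely,

$$
\begin{aligned}
\frac1N(1-m\partial_m)\log\operatorname{Tr}\varrho^m&\to f(m\beta)+m\beta\,e(m\beta),\\
\frac1NS(\varrho_m\|\varrho)&\to f(\beta)-f(m\beta)+(1-m)\beta\,e(m\beta).
\end{aligned}
$$

The capacity per site, $N^{-1}m^2\partial_m^2\log\operatorname{Tr}\varrho^m$, converges to $m^2\beta^2f''(m\beta)$ after integration over any compact interval of $m$. All three limits are analytic in $m$.

For $n=1$, statement (IV) shows that the limiting modular entropy decreases to $S_0$ as $m\to\infty$. This is the large $N$ value of the plateau observed in [5]. For $q=3$ it equals $\frac14\log3$ per fermion.

## 7 Conclusion

We have solved the multi-ordered supersymmetric SYK model with all of its random couplings present. It has one thermal phase and preserves the permutation symmetry of the replicas. Any multi-replica coupling generates the off-diagonal correlator (4.3). For the $\mathcal N=1$ model, we have proved the zero-temperature entropy and the conformal limit predicted in [3].

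In all of these results, $N\to\infty$ is taken before $\beta\to\infty$. The thermodynamic statements concern $H$ itself, whereas $G$ is identified with a microscopic correlator in the presence of the vanishing sources (3.4). We have not determined the zero-temperature limit when multi-replica couplings are present, and we make no claim about a gravity dual.

## A Norm of the supercharge and concentration

### A.1 The expected norm

Represent a single $Q$ in dimension $2^{N/2}$, with normalized trace $\operatorname{tr}$. Gaussian integration by parts gives

$$
\mathsf m\equiv\mathbb E\operatorname{tr}Q^{2N}=\frac{NJ}q\,\mathbb E\operatorname{av}_I\sum_{l=0}^{2N-2}\operatorname{tr}\big(\Psi_IQ^l\Psi_IQ^{2N-2-l}\big).
$$

For real $x,y$, treating the cases $xy\le0$ and $xy>0$ separately, one finds

$$
\sum_{l=0}^{2N-2}x^ly^{2N-2-l}\le x^{2N-2}+y^{2N-2}+2N(x+y)^2\big(x^{2N-4}+y^{2N-4}\big).
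$$

In the eigenbasis of $Q$, the factor $x+y$ turns $\Psi_I$ into $\delta\Psi_I$. Equation (3.3) at $u=0$ gives $\|\mathcal B_q(1)\|\le C\|Q\|^2/N$. Hence

$$
\mathsf m\le CN\,\mathbb E\big[\operatorname{tr}Q^{2N-2}+\|Q\|^2\operatorname{tr}Q^{2N-4}\big].
$$

Since $\|Q\|^2\le\sqrt2\,(\operatorname{tr}Q^{2N})^{1/N}$, Jensen's inequality gives $\mathsf m\le CN\mathsf m^{1-1/N}$. Therefore

$$
\mathbb E\|Q\|^2\le CN. \tag{A.1}
$$

### A.2 Concentration

As in [7], concentration comes from anticommutation. A homogeneous Majorana polynomial of degree $k\ge1$ with coefficient vector $z$ has norm at most $\sqrt2N^{(k-1)/2}|z|$. To see this, group the monomials by their first $k-1$ indices. Each group is a monomial times a linear form, whose norm is at most $\sqrt2$ times that of its coefficients. Cauchy-Schwarz over the groups gives the bound.

Now let $X=\sum_{|I|=q}z_I\Psi_I$ with $z$ real. Disjoint odd monomials anticommute, so $X^2$ has degree at most $2q-2$. Each coefficient of $X^2$ is a bounded number of contractions of $z$ with itself over the shared indices. By Cauchy-Schwarz, the coefficient vector of $X^2$ has norm at most $C|z|^2$. Thus

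$$
\|X\|^2\le CN^{q-3/2}|z|^2. \tag{A.2}
$$

The couplings have variance $O(N^{1-q})$. In operator norm, each $Q_S$ is therefore a $CN^{-1/4}$-Lipschitz function of standard Gaussians. Gaussian concentration and (A.1) give the bound on the complement of $\Omega$ used in Section 3.2.

Let $Y^2=-\log(2^{-nN/2}Z(\beta))$. The Gibbs variational principle gives

$$
Y=\min_\varsigma\Big(\beta\sum_S\|Q_S\varsigma^{1/2}\|_{\rm HS}^2+\frac{nN}2\log2+\operatorname{Tr}\varsigma\log\varsigma\Big)^{1/2},
$$

where $\varsigma$ runs over density matrices. Each function in this minimum is $CN^{-1/4}$-Lipschitz, and hence so is $Y$. Jensen's inequality gives $\mathbb EY^2\le CN$.

Write $Y^2=(\mathbb EY)^2+2\zeta\,\mathbb EY+\zeta^2$ with $\zeta=Y-\mathbb EY$. Gaussian concentration for $\zeta$ yields, for every fixed real $m$,

$$
0\le\log\mathbb E\,e^{m(\log Z-\mathbb E\log Z)}=O(\sqrt N). \tag{A.3}
$$

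## B Proof of factorization

We prove (3.6). The first two steps adapt the method of [9]. The third upgrades it to a norm estimate, which we need in the presence of bosons. Throughout,

$$
\Delta_{ac}(z)=K_{ac}(\rho^z)-G_{ac}(z)\rho^z,\qquad X(z)=\rho^{-z}X\rho^z .
$$

For $0\le\operatorname{Re}z\le1$ we have $\|\Delta_{ac}(z)\|_{1/\operatorname{Re}z}\le2$ and $\tau(\rho^{1-z}\Delta_{ac}(z))=0$.

### B.1 Choice of the sources

Take $h^\ell=\epsilon(1+\zeta^\ell)$, where the real and imaginary parts of the entries of $\zeta^\ell$ lie in $[0,1/(4n)]$. Then $\|(h^\ell)^{-1}\|\le2/\epsilon$.

Each real coordinate $x$ of $h$ enters $\mathsf H$ as $xNM$. Here $M$ is a site average of Hermitian Majorana bilinears, and $\|M\|\le1$. With $M_0=M-\tau(\rho M)$,

$$
\int_0^1\tau(\rho^{1-u}M_0\rho^uM_0)\,du=N^{-2}\partial_x^2\log\tau(e^{-\mathsf H}).
$$

The first derivative of $\log\tau(e^{-\mathsf H})$ lies in $[-N,N]$. The average of the left side over $x$ is thus at most $C/(\epsilon N)$. We may therefore fix one $h$ for which it is at most $CL/(\epsilon N)$ for all coordinates simultaneously.

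We next use Harris's inequality [11], which follows from $z\coth z\le1+z^2/3$ in the eigenbasis of $\mathsf H$:

$$
\tau(\rho M_0^2)\le\int_0^1\tau(\rho^{1-u}M_0\rho^uM_0)\,du+\tfrac1{12}\tau\big(\rho[M,[\mathsf H,M]]\big).
$$

Conjugation by $e^{\mathrm i\vartheta NM}$ rotates the Majorana fermions, and turns $\mathsf H$ into a trigonometric polynomial of degree at most $4q$. Bernstein's inequality then bounds the double commutator by $C\|\mathsf H\|/N^2\le CL^2/N$. For large $N$, we conclude that

$$
\tau(\rho M_0^2)\le N^{-1/2}. \tag{B.1}
$$

### B.2 The four-point function

Fix $0<t_2<t_1<1$ and replica indices $a,a',c'$. For a family of odd operators $X^i$ and $0\le s\le1$, define

$$
F[X](s)=\operatorname{av}_{i,j}\tau\Big(\rho\,\mathcal T\Big\{X^i(s)\big(\psi^j_{a'}(t_1)\psi^j_{c'}(t_2)-G_{a'c'}(t_1-t_2)\big)\Big\}\psi_a^i\Big),
$$

where $\mathcal T$ is fermionic time ordering. Hölder's inequality gives $|F[\psi_c]|\le2$.

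Since $\eta$ anticommutes with every $\psi$, the function $F[\eta_{c\ell}]$ is continuous, and its values at $0$ and $1$ are opposite. Integrating the equation $[\mathsf H,\eta^i_{c\ell}]=-\ell\eta^i_{c\ell}-\sum_{c''}h^\ell_{cc''}\psi^i_{c''}$, we obtain

$$
\sum_{c''}h^\ell_{cc''}\int_0^1e^{\ell s}F[\psi_{c''}](s)\,ds=(1+e^\ell)\,\tau\Big(\rho^{1-t_1}\Delta_{a'c'}(t_1-t_2)\,\rho^{t_2}\operatorname{av}_i\eta^i_{c\ell}\psi_a^i\Big).
$$

The last factor is a linear combination of two operators $M$, and subtracting its mean does not change the trace. By (3.5) and (B.1), the right side decays as a power of $N$. Inverting $h^\ell$ costs only $\log N$. Hence $\int_0^1e^{\ell s}F[\psi_c]\,ds\to0$ for every fixed $\ell$.

These exponentials span a dense subspace of $L^2(0,1)$, so $F[\psi_c]\to0$ weakly. For $0<s<t_2$,

$$
F[\psi_c](s)=\tau\big(\rho^{1-t_1}\Delta_{a'c'}(t_1-t_2)\,\rho^{t_2-s}\Delta_{ca}(s)\big).
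$$

This expression is analytic and uniformly bounded for $0<\operatorname{Re}s<t_2$, so Montel's theorem makes the convergence pointwise. Take $t_2=\frac12$, $t_1=\frac12+z$, $s=z$ and $(a',c')=(a,c)$, and note that $\Delta_{ac}(z)=\Delta_{ca}(z)^\dagger$ for real $z$. We obtain

$$
\|\Phi(z)\|_2\to0\quad\text{for }0<z<\tfrac12,\qquad \Phi(z)=\rho^{1/4-z/2}\Delta_{ca}(z)\,\rho^{1/4-z/2}. \tag{B.2}
$$

### B.3 The norm estimate

We first establish continuity in real time. For each supercharge,

$$
\psi_a^iQ^2\psi_a^i-Q^2=4v_a^2(b^i)^2-2v_a\{Q,\psi_a^ib^i\}.
$$

Decompose $\psi_a$ into its components along and orthogonal to $v$. Equation (3.1) and $\sum_i\psi^ib^i=qQ$ then give $\|\sum_i\psi_a^ib^i\|\le2q\|Q\|$. It follows that

$$
-G_{aa}'(0)=\operatorname{av}_i\tau\big(\rho(\psi_a^i\mathsf H\psi_a^i-\mathsf H)\big)\le C .
$$

In the representation (3.10) of $G_{aa}$, this says that $\int\xi\tanh(\xi/2)\,d\mu\le C$. For real $y$, therefore,

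$$
\big\|(\psi_a^i(\mathrm iy)-\psi_a^i)\rho^{1/2}\big\|_2^2=2\int(1-\cos\xi y)\,d\mu\le C|y| .
$$

Now

$$
\Phi(\tfrac12+\mathrm iy)=\operatorname{av}_i\psi_c^i(\mathrm iy/2)\,\rho^{1/2}\,\psi_a^i(-\mathrm iy/2)-G_{ca}(\tfrac12+\mathrm iy)\rho^{1/2},
$$

and the subtracted term is the projection of the first term onto $\rho^{1/2}$. These boundary values are thus Hölder continuous in $y$ for the norm $\|\cdot\|_2$, uniformly in $N$.

For any $X_N$ with $\|X_N\|_2\le1$, the function $\tau(X_N\Phi(z))$ is analytic and bounded by $2$ on the strip $0\le\operatorname{Re}z\le\frac12$. By (B.2) and Vitali's theorem, it tends to zero in the interior. By the Poisson formula and the uniform continuity just shown, it also tends to zero at each point of $\operatorname{Re}z=\frac12$. Choosing $X_N$ to attain the norm, we find

$$
\|\Delta_{ca}(\tfrac12+\mathrm iy)\|_2\to0\qquad\text{for every real }y .
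$$

Finally, fix $0<u<1$. By duality and polar decomposition,

$$
\|\Delta_{ca}(u)\|_{1/u}=\tau\big(\Delta_{ca}(u)\,\mathsf U_N\mathsf Y_N^{1-u}\big)
$$

for some $\mathsf U_N,\mathsf Y_N$ with $\|\mathsf U_N\|\le1$, $\mathsf Y_N\ge0$ and $\tau(\mathsf Y_N)=1$. The function $\tau(\Delta_{ca}(z)\mathsf U_N\mathsf Y_N^{1-z})$ is analytic and bounded by $2$ for $0<\operatorname{Re}z<1$, and it tends to zero on the line $\operatorname{Re}z=\frac12$. By Vitali's theorem it tends to zero at $z=u$, which proves (3.6).
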